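\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\epsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sina\u{\i} excursions to all orders]
{Sina\u{\i} excursions to all orders:
Asymptotic expansions under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
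Donderwinkel and Kolesnik found the leading asymptotics of the
probability that the area process of a simple random walk bridge
is an excursion. We expand this probability to all orders, for
general centered walks on the integers. Only integer powers of
$1/n$ appear, and $2+\delta$ moments give a relative error
$o(n^{-\delta/2})$. For the unconditioned probability of a
Sina\u{\i} excursion, we find necessary and sufficient conditions
for an expansion of any given order. Both results follow from a
formula that isolates the effect of one big jump. The main tool is
a comparison with a signed walk, for which an analogue of Sparre
Andersen's formula holds exactly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Persistence probabilities}

Let $S_n=X_1+\cdots+X_n$ be a centered random walk, and let
$A_n=S_1+\cdots+S_n$ be its {\it area process}. In connection with
Burgers' equation, Sina\u{\i} \cite{Sin92} showed that the area
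process of the simple random walk stays non-negative for $n$ steps
with probability of order $n^{-1/4}$. Dembo, Ding and Gao
\cite{DDG13} extended this to all walks with finite variance.
Precise asymptotics were found by Vysotsky \cite{Vys14} for
right-continuous and right-exponential walks, and by Denisov and
Wachtel \cite{DW15} under $2+\delta$ moments. See \cite{AS15} for a
survey.

The wetting model led Caravenna and Deuschel \cite{CD08} to ask about
\[
p_n=\P(A_1,\ldots,A_n\ge0\mid A_n=S_n=0).
\]
They conjectured the order $n^{-1/2}$, which Aurzada, Dereich and
Lifshits \cite{ADL14} confirmed for the simple random walk. Denisov
and Wachtel \cite[Section 1.3]{DW15} indicate how their method gives
$p_n\sim Cn^{-1/2}$ for aperiodic walks with $2+\delta$ moments; see
also \cite{BDW23}. For the simple random walk, Donderwinkel and
Kolesnik \cite{DK24} identified the constant, by means of an analogue
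of Sparre Andersen's formula.

All of these are first order results, and we know of no error term
for general walks. For the walk itself conditioned to stay positive,
expansions are due to Denisov, Tarasov and Wachtel \cite{DTW24}; see
also \cite{Tar26}. They rest on the Wiener--Hopf factorization, which
has a scalar counterpart for the area process only in special cases.
The form of an expansion is also in doubt, since $(A_n,S_n)$ is
two-dimensional, and logarithms do occur for walks in a quadrant
\cite{ENR23}.

\subsection{Sina\u{\i} excursions}

Throughout, the step $X$ has a law $\mu$ on $\Z$ with mean $0$ and
variance $\sigma^2\in(0,\infty)$. Without loss of generality, its
support generates $\Z$. Let $h$ be the largest integer such that the
support lies in some $y_0+h\Z$. Put $h^*=h$ if $h$ is odd and
$h^*=2h$ if $h$ is even. Following \cite{DK24}, a path counted by
\[
\varphi_n=\P(A_1,\ldots,A_n\ge0,\ A_n=S_n=0)
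\]
is called a {\it Sina\u{\i} excursion}. Its length is a multiple of
$h^*$, and asymptotic statements about $p_n$ and $\varphi_n$ are
understood along such $n$. For the simple random walk, $h^*=4$.

Our main result is the following expansion.

\begin{theorem}\label{T_main}
Suppose that $\E|X|^{2+\delta}<\infty$, where $\delta>0$. Then there
are constants $C_j$, with $C_0>0$, such that
\[
n^{1/2}p_n=\sum_{0\le j\le\delta/2}\frac{C_j}{n^j}+o(n^{-\delta/2}).
\]
The same holds, with other constants, for $n^{5/2}\varphi_n$.
\end{theorem}

In particular, if all moments are finite then $n^{1/2}p_n$ has a
complete expansion in powers of $1/n$. There are no logarithms, and
there is no term $n^{-1/2}$, however skewed the walk may be. For
$\varphi_n$, we can say exactly when an expansion exists.

\begin{theorem}\label{T_iff}
Suppose that $\E|X|^{2+\delta}<\infty$ for some $\delta>0$, and let
$r>0$. There is a polynomial $Q$ such that
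$n^{5/2}\varphi_n=Q(1/n)+O(n^{-r})$ if and only if
\[
\begin{cases}
\E|X|^{2+2r}<\infty,&\text{when $r$ is an integer},\\
\P(|X|>x)=O(x^{-2-2r}),&\text{when $r$ is not an integer}.
\end{cases}
\]
\end{theorem}

This is in the spirit of Ibragimov's \cite{Ibr67} criteria for the
central limit theorem. We do not treat non-lattice walks, or walks
with no moment beyond the second. The constants are identified only
in special cases; see Section \ref{S_app}, where the theorem of
\cite{DK24} is recovered together with its first correction.

\subsection{The effect of one big jump}

Both theorems come from one formula. With $X_\pm=\max\{\pm X,0\}$, put
\[
R=\frac{4X_+^2+X_-^2}{2\sigma^2}.
\]

\begin{theorem}\label{T_jump}
Suppose that $X$ has a finite moment of order greater than $2$. There
are $c_\mu,\kappa>0$, depending only on $\mu$, with the following
property. For each $\delta>0$ with $\E|X|^{2+\delta}<\infty$, there
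is a polynomial $Q$ such that
\begin{equation}\label{E_jump}
n^{5/2}\varphi_n
=c_\mu\big[Q(1/n)+n(\E e^{-R/n}-1)\big]+O(n^{-\delta/2-\kappa}).
\end{equation}
The expression in brackets tends to $1$.
\end{theorem}

Informally, a step $t\sigma\sqrt n$ at a uniformly random time changes
the probability of an excursion by the factor
\begin{equation}\label{E_Psi}
\Psi(t)=\begin{cases}e^{-2t^2},&t\ge0,\\ e^{-t^2/2},&t<0,\end{cases}
\end{equation}
and $e^{-R/n}=\Psi(X/\sigma\sqrt n)$.

\subsection{Transferring asymptotics}

The denominator of $p_n$ satisfies a similar formula, which is proved
in Section \ref{S_walks}. Let $U$ be uniform on $[0,1]$ and
independent of $X$, and put $R'=(2-6U+6U^2)X^2/\sigma^2$.

\begin{lemma}\label{L_den}
If $\E|X|^{2+\delta}<\infty$, there is a polynomial $Q$ such that,
along multiples of $h^*$,
\[
n^2\P(A_n=S_n=0)=\frac{\sqrt3h^2}{\pi\sigma^2}
\big[Q(1/n)+n(\E e^{-R'/n}-1)\big]+O(n^{-\delta/2-\min\{\delta,1\}/3}).
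\]
The expression in brackets tends to $1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T_main}]
Since $\E R^{1+\delta/2}<\infty$, dominated convergence shows that
$\E e^{-R/n}$ is a polynomial in $1/n$ up to $o(n^{-1-\delta/2})$.
The same is true for $R'$. Apply Theorem \ref{T_jump} and Lemma
\ref{L_den}, and divide.
\end{proof}

The non-polynomial part of $n^{1/2}p_n$ is thus governed by
$n(\E e^{-R/n}-\E e^{-R'/n})$. Since $1/2<2-6U+6U^2<2$ almost surely,
the two tails of $X$ contribute with opposite signs. They can cancel,
which is why Theorem \ref{T_iff} is stated for $\varphi_n$.

\begin{lemma}\label{L_laplace}
Let $r>0$. Along multiples of $h^*$, $\E e^{-R/n}$ is a polynomial in
$1/n$ up to $O(n^{-r})$ if and only if $\E R^r<\infty$ (for integer
$r$), or $\P(R>x)=O(x^{-r})$ (for other $r$).
\end{lemma}

\begin{proof}
For $t\ge0$, the remainder
$e_j(t)=(-1)^j(e^{-t}-\sum_{i<j}(-t)^i/i!)$ is comparable to
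$\min\{t^j,t^{j-1}\}$. Taking $j=\lceil r\rceil$ proves sufficiency.
Conversely, suppose that the expansion holds, that
$\E R^{j-1}<\infty$, and that $j-1<r$. Then $\E e_j(R/n)$ is
$o(n^{1-j})$, and is a polynomial up to $O(n^{-r})$. Hence it is
$O(n^{-\min\{j,r\}})$. If $j\le r$, Fatou's lemma gives
$\E R^j<\infty$. If $j>r$, we get $\P(R>n)=O(n^{-r})$. Induction on
$j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_iff}]
Let $\delta^*=\sup\{\delta:\E|X|^{2+\delta}<\infty\}$. The condition
on $X$ clearly implies $\delta^*\ge2r$. So does the expansion. Indeed,
if $\delta^*<2r$, then \eqref{E_jump} with $\delta$ close to
$\delta^*$ and Lemma \ref{L_laplace} give $\P(R>x)=O(x^{-1-r'})$ for
some $r'>\delta^*/2$, a contradiction. In either direction, we may
therefore use \eqref{E_jump} with $\delta/2+\kappa>r$. Since $R$ is
comparable to $X^2$, Lemma \ref{L_laplace} completes the proof.
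\end{proof}

\subsection{Outline}

It remains to prove Theorem \ref{T_jump}. We truncate the steps a
little below $\sqrt n$, and construct a {\it signed} walk that has
many of the same moments and never moves up by more than $1$ (Section
\ref{S_walks}). The argument of \cite{DK24} applies to such walks
(Section \ref{S_SA}) and leads to expansions (Section \ref{S_reg}).
A Riccati equation transfers them to the truncated walk (Section
\ref{S_trunc}). Finally, we put the big jumps back (Sections
\ref{S_jump} and \ref{S_proof}).

\section{Free and killed walks}\label{S_walks}

\subsection{Notation}

The pair $Z_n=(A_n,S_n)$ is a Markov chain, in which a step $y$ takes
$(a,v)$ to $(a+v+y,v+y)$. We call $a$ the {\it area} and $v$ the
{\it velocity}. Step laws $\alpha$ may be signed. The {\it weight} of
a path is then the product of the weights of its steps, and $\P$ and
$\E$ denote weighted sums. {\it Absolute weight} refers to $|\alpha|$.

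Let $F_\alpha$ be the transition matrix, and $T_\alpha$ its
restriction to
\[
\HH=\{(a,v)\in\Z^2:a\ge0,\ a-v\ge0\}.
\]
Matrices act on row vectors, and $\|\cdot\|$ is the operator norm on
$\ell^2$. The involution $\overline{(a,v)}=(a-v,-v)$ preserves $\HH$
and reverses paths: $F_\alpha(z,w)=F_\alpha(\bar w,\bar z)$. We put
$f_n=T_\mu^n(0,\cdot)$, so that $\varphi_n=f_n(0)$. Let
$B_L=\{|a|\le L^3,\ |v|\le L\}$.

Modulo $h$, every step of $\mu$ acts as the bijection
$(a,v)\mapsto(a+v+y_0,v+y_0)$, which has order $h^*$. Call $(z,w)$
{\it $n$-compatible} if the $n$th iterate takes $z$ to $w$ mod $h$,
and let $\cC_n$ be the set of $w$ for which $(0,w)$ is $n$-compatible.
For a matrix $M$, let $\cM_n(M)$ be obtained by multiplying the
$n$-compatible entries by $h^2$ and deleting the others. Expanding in
characters shows that $\|\cM_n(M)\|\le h^2\|M\|$. When $h=1$, all of
this can be ignored.

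We work with times up to a large integer $N$. A quantity is
{\it negligible} if it is $O(N^{-c})$ for all $c$. We write
$\lesssim$ for an inequality up to a constant, and $\lessapprox$ when
a power of $\log N$ is also allowed. Powers of $N$ are rounded to
integers where needed.

\subsection{Three auxiliary walks}

Fix $\delta_0\in(0,1]$ with $\E|X|^{2+\delta_0}<\infty$. Let
$\gamma_0=\delta_0/20$, and for $0<\gamma\le\gamma_0$ put
$Y=N^{1/2-\gamma}$. Then
\begin{equation}\label{E_small}
NY^{-2-\delta_0}\lesssim N^{-\delta_0/3}.
\end{equation}

The {\it reference walk} $\nu$ is a fixed probability measure with
support $\{-l,0,1\}$, mean $0$ and variance $\sigma^2$. It exists for
any integer $l>\sigma^2$. Its quantities carry a tilde.

The {\it truncated walk} $\mu^\flat$ is obtained by deleting the mass
of $\mu$ outside $[-Y,Y]$, restoring the mean $0$ with an atom at some
$y\in y_0+h\Z$ with $Y/2\le|y|\le Y$, and normalizing. Whenever
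$\E|X|^{2+\delta}<\infty$,
\begin{equation}\label{E_TV}
\|\mu-\mu^\flat\|_1\lesssim Y^{-2-\delta}.
\end{equation}

Given an integer $d\ge2$, the {\it signed walk} is
\[
\mu^\circ=\nu+\sum_{i=0}^d c_i\delta_{-iY},
\]
where the $c_i$ are chosen so that $\mu^\circ$ and $\mu^\flat$ have the
same moments of orders $0,\ldots,d$. The $j$th moments of $\mu^\flat$
and $\nu$ differ by $O(Y^{j-2-\delta_0})$. Solving the Vandermonde
system gives $c_i=O(Y^{-2-\delta_0})$. By \eqref{E_small}, the paths
of length $n\le N$ have total absolute weight $1+o(1)$.

\subsection{Basic estimates}

For all three auxiliary walks, Bernstein's inequality shows that, if
$Y^2\le s\le N$, then outside a set of negligible absolute weight
\begin{equation}\label{E_Bern}
\max_{j\le s}|S_j-S_0|\le\sqrt s\log^2N.
\end{equation}

The matrix $F_\alpha^n$ is the shear $(a,v)\mapsto(a+nv,v)$ followed by
a convolution with Fourier multiplier
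$\prod_{j=1}^n\hat\alpha(k+j\theta)$. Products of different $F_\alpha$
have the same form. Let $\langle t\rangle$ be the distance from $t$ to
$2\pi\Z$. For $\alpha=\nu,\mu^\circ,|\mu^\circ|$ we have
$|\hat\alpha(t)|\le(1+o(1/N))e^{-c\langle t\rangle^2}$, for some $c>0$.
For $\mu$ and $\mu^\flat$, the same holds with $\langle ht\rangle$.
Moreover, for $|k|,|\theta|\le\pi$, $n\ge2$ and $|j_0|\le4n$,
\begin{equation}\label{E_trig}
\sum_{j=j_0+1}^{j_0+n}\langle k+j\theta\rangle^2
\gtrsim n\min\{1,k^2+n^2\theta^2\}.
\end{equation}
To see this for $j_0=0$, note that
$\langle k\rangle\le2\langle k+j\theta\rangle+\langle k+2j\theta\rangle$.
Hence the sum is $\gtrsim nk^2$, and so it is also
$\gtrsim\sum_{j\le n}\langle j\theta\rangle^2\gtrsim n\min\{1,n^2\theta^2\}$.
In general, replace $k$ by $k+j_0\theta$.

Fourier inversion now gives the following, for $1\le n\le N$. For each
of the five measures just listed,
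\begin{equation}\label{E_sup}
|F_\alpha^n(z,w)|\lesssim n^{-2}.
\end{equation}
For $|\mu^\circ|$, we have $\sup_a\P(A_n=a)\lesssim n^{-3/2}$. For
$\nu$ and $\mu^\circ$, and $n'\in\{n,n+1\}$,
\begin{equation}\label{E_mod}
\P(S_n=v,\ A_n\equiv a\bmod n')=\P(S_n=v)/n'+O(e^{-cn}).
\end{equation}
Finally, let $g_t$ be the transition density of the pair formed by the
integral of a Brownian motion of variance $\sigma^2$ and that motion.
Then
\begin{equation}\label{E_LLT}
F_\nu^n(z,w)=g_n(z,w)+O(n^{-5/2}).
\end{equation}

Denisov and Wachtel \cite[Theorem 1]{DW15} show that, for a centered
walk with $2+\delta$ moments, $\P(1+A_j>0,\ j\le n)\sim Cn^{-1/4}$
with $C>0$. Together with \eqref{E_sup}, this gives
\begin{equation}\label{E_apriori}
\|f_n\|_1\asymp n^{-1/4},\qquad
\|f_n\|_\infty\lesssim n^{-9/4},\qquad
\|f_n\|_2\lesssim n^{-5/4},
\end{equation}
and likewise for $\tilde f_n$. Write $T_\flat=T_{\mu^\flat}$. Since
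$f_n-f_n^\flat=\sum_{i<n}f_i(T_\mu-T_\flat)T_\flat^{n-1-i}$, we have
\begin{equation}\label{E_fflat}
\|f_n-f_n^\flat\|_1\lesssim n^{-1/4}N^{-\delta_0/3},\qquad n\le N.
\end{equation}
So \eqref{E_apriori} also holds for $f_n^\flat$, when $n\le N$.

\begin{proof}[Proof of Lemma \ref{L_den}]
We have
\[
\P(Z_n=0)=\frac{h^2}{4\pi^2}\iint_{|k|,|\theta|\le\pi/h}
\prod_{j=1}^n\hat\mu(k+j\theta)\,dk\,d\theta.
\]
By \eqref{E_trig}, we may restrict to
$|k|,n|\theta|\le n^{-1/2}\log n$. Let $r(t)$ be the remainder in the
Taylor expansion of $\hat\mu$ to order $\lfloor2+\delta\rfloor$. Then
$r=O(|t|^{2+\delta})$ and $r'=O(|t|^{1+\delta})$. Also,
$\log\hat\mu=P+r+O(|t|^{4+\delta})$ for a polynomial
$P(t)=-\sigma^2t^2/2+\cdots$. Within the allowed error, the integrand
is therefore
\[
e^{\sum_jP(k+j\theta)}
+e^{-\frac12\sigma^2n\int_0^1(k+nu\theta)^2du}\;n\int_0^1r(k+nu\theta)\,du.
\]
In the first term, rescale $k$ by $n^{-1/2}$ and $\theta$ by
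$n^{-3/2}$, and expand in powers of $n^{-1/2}$. Odd powers multiply odd
functions of $(k,\theta)$, so this term contributes $n^{-2}$ times a
series in $1/n$. In the second, $k+nu\theta$ has variance
$(4-12u+12u^2)/(\sigma^2n)$ under the normalized Gaussian weight. Hence
$\int_0^1r\,du$ averages to $\E e^{-R'/n}$ minus a polynomial in $1/n$.
The Gaussian integral gives the stated constant.
\end{proof}

\subsection{Comparison away from the origin}

The next lemma says that walks with similar low frequencies differ only
near the origin, even after killing.

\begin{lemma}\label{L_comp}
Let $\alpha\in\{\nu,\mu^\circ\}$ and $Y^2\le m\le N/4$. Let $\chi$ be
the indicator of $B_L$, where $L=\sqrt m\log^3N$, and put
\[
\varepsilon=m\sup\{|\hat\mu^\flat(t)-\hat\alpha(t)|:|t|\le5m^{-1/2}\log N\}.
\]
Write $M\simeq M'$ if $\|(M-M')-\chi(M-M')\chi\|$ is $O(\varepsilon)$
plus a negligible quantity. For $m\le s\le4m$:
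\begin{enumerate}
\item[(i)] any product of $s$ factors $T_\flat$ or $T_\alpha$ that
contains $m$ consecutive factors $T_\alpha$ is $\simeq T_\alpha^s$;
\item[(ii)] $T_\flat^s\simeq\cM_s(T_\alpha^s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a path of length $s$ that starts and ends in $\HH$, but leaves
it. Both its area and its velocity change sign. If it satisfies
\eqref{E_Bern}, then it lies in $B_L$. The other paths have negligible
absolute weight, from any given start or to any given end. By Schur's
test, each killed product is $\simeq$ the restriction to $\HH$ of the
corresponding free product. So it suffices to compare multipliers.

On the set where $|k|,m|\theta|\le m^{-1/2}\log N$, any two of the
multipliers differ by $O(\varepsilon)$. Off this set, a multiplier with
$m$ consecutive factors $\hat\alpha$ is negligible, by \eqref{E_trig}.
This proves (i).

In (ii), both free matrices are supported on $s$-compatible pairs, so
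we need only consider $|k|,|\theta|\le\pi/h$. The map $\cM_s$ adds to a
multiplier its nonzero translates by $(2\pi/h)\Z^2$, with unimodular
coefficients. In this range they are negligible. The multiplier of
$F_\flat^s$ is negligible off the set above, by \eqref{E_trig} applied
to $(hk,h\theta)$.
\end{proof}

\section{Sparre Andersen for right-continuous walks}\label{S_SA}

In this section, the step law is a summable signed measure on
$\{1,0,-1,\ldots\}$. Generating functions are formal series in $x$,
which marks length. Put
\[
\Phi=\sum_nT^n(0,0)x^n,\qquad\Gamma=\sum_nF^nx^n,\qquad
\xi_n(a)=\P(S_n=0,\ A_n\equiv a\bmod n).
\]
A {\it loop} is a sequence of velocities $v_0,\ldots,v_n=v_0$, and its
area is $v_1+\cdots+v_n$. The loops of area $a$ have total weight
$\xi_n(a)$. Let $n\ell_n(a)$ be the weight of those that visit $0$. By
right-continuity, the others have constant sign.

Call $\{(a,0):a<0\}$ the {\it slit}. Let $K(z,w)$ be the generating
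function of the paths from $\bar z$ to $w$ that avoid the slit. It is
symmetric, by reversal. Put $V(w)=K(0,w)$ and $\cO=\{a<0,\ v>0\}$.

The first part of the next lemma extends the formula of \cite{DK24},
and is proved by the same marking argument (see also \cite{BDK24}).
Watching the area at the zeros of the velocity is the idea of
\cite{Sin92,IW94}.

\begin{lemma}\label{L_SA}
\begin{enumerate}
\item[(i)] $\Phi=\exp\big(\sum_{n\ge1}\xi_n(0)x^n/n\big)$.
\item[(ii)] $V(w)=\sum_{b\ge0}\omega_b\Gamma(0,w+(b,0))$, where
\[
\sum_{b\ge0}\omega_bq^{-b}
=\exp\Big(-\sum_{n,b\ge1}\ell_n(-b)x^nq^{-b}\Big).
\]
\item[(iii)] $K(z,w)=\Gamma(\bar z,w)
-\Phi^{-1}\sum_{b\ge1}V(z+(b,0))V(w+(b,0))$.
\item[(iv)] If $z,w\in\HH$, then $K(z,w)=\sum_nT^n(\bar z,w)x^n$. If
$z\in\HH\cup\cO$ and $w\in\cO$, then $K(z,w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A state that precedes a state in $\cO$ lies in $\cO$ or on the slit.
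So a path that avoids the slit and visits $\cO$ must start in $\cO$.
This gives the second claim in (iv). If a path between points of $\HH$
leaves $\HH$, its last state of negative area lies in $\cO$ or on the
slit. This gives the first.

Let $W=\sum_nx^n\E[q^{A_n};S_n=0]$. Decomposing at the zeros of $S$
shows that $x\partial_x\log W$ counts bridges with a marked time before
their first return to $0$. Rotating the mark to time $0$ is a bijection
onto the loops that visit $0$. Hence
\begin{equation}\label{E_logW}
\log W=\sum_{n,a}\ell_n(a)x^nq^a.
\end{equation}
Let $\omega_0=1$. For $b\ge1$, let $-\omega_b$ count the paths from $0$
that end on their first visit to the slit, at $(-b,0)$. Splitting at
this visit gives the formula for $V$ in (ii). At velocity $0$, it reads
\[
\sum_{a\ge0}V(a,0)q^a=W\sum_{b\ge0}\omega_bq^{-b}.
\]
Take logarithms. The negative powers of $q$ give the rest of (ii). The
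constant term gives (i), since $V(0)=\Phi$ and $n\ell_n(0)=\xi_n(0)$.

For (iii), split a path that meets the slit at its first visit to the
lowest point $(-b,0)$ of the slit that it meets. The second part is
counted by $V(w+(b,0))$. The first, when reversed, never returns to its
starting point, and so is counted by $V(z+(b,0))/\Phi$.
\end{proof}

We also need a version with one arbitrary step $y\in\Z$ inserted. With
$f_n=T^n(0,\cdot)$, let
\begin{align*}
\Lambda_n(y)&=\sum_{i+j=n}\sum_{a,v}f_i(a,v)f_j(a,-v-y),\\
\vartheta_n(y)&=\P(S_n=-y,\ A_n\equiv0\bmod n+1),\\
I_n(y)&=\sum_{0<u<y}\P_{(u,u)}(A_0,\ldots,A_{n-1}>0,\ Z_n=(0,u-y)).
\end{align*}

\begin{lemma}\label{L_marked}
$\sum_n\Lambda_n(y)x^n=\Phi\sum_n(\vartheta_n(y)-I_n(y))x^n$.
\end{lemma}

\begin{proof}
The paths of length $n$ from $(u,u)$ to $(0,u-y)$, over all $u\in\Z$,
have total weight $\vartheta_n(y)$. Put $A_{-1}=0$, and let $-a\le0$ be
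the minimum of $A_{-1},\ldots,A_n$. The paths that attain it only at
$-1$ and $n\ge1$ make up $I_n(y)$. The second differences of $A$ are at
most $1$, so any other path attains its minimum at two adjacent times.
That is, it visits $(-a,0)$. Split it at the first such visit, as
above. The two parts are counted by $V(a,-u)/\Phi$ and $V(a,u-y)$, with
both endpoints in $\HH$. Sum over $a$ and $u$.
\end{proof}

\section{Regular sequences}\label{S_reg}

Consider a sequence $(u_n)_{n\le N}$ of numbers or operators that
depends on $N$. We call it {\it regular} if $\|u_n\|\le N^{O(1)}$ and,
for every $c$, there are $\beta<1$ and $J$, independent of $N$, such
that
\[
u_n=n^{-3/2}\sum_{j\le J}b_j(n)n^{-j}+O(N^{-c}),\qquad N^\beta\le n\le N.
\]
Here $b_j(n)$ depends only on $N$ and on $n$ mod $h^*$, and
$\|b_j(n)\|\le N^{O(1)}$, with an exponent that may depend on $c$. We
call it {\it strongly regular} if $(nu_n)$ is regular. We identify
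sequences with their generating functions mod $x^{N+1}$, and write
$\|u\|_1=\sum_{n\le N}\|u_n\|$.

Both classes contain all polynomially bounded sequences supported on
$n\le N^\beta$. Both are closed under sums of $N^{O(1)}$ uniformly
regular terms, and under approximation to within $N^{-c}$ for every
$c$. The following is a crude, finite horizon version of the algebra
used in \cite{DTW24}.

\begin{lemma}\label{L_ring}
Both classes are closed under products.
\end{lemma}

\begin{proof}
By the Leibniz rule, it suffices to consider regular sequences.
Splitting into residue classes, we may assume that $h^*=1$. The
coefficient of $x^n$ in $(1-x)^{j+1/2}$ has a complete expansion in
$n^{-3/2-j},n^{-5/2-j},\ldots$, with nonzero leading term. Hence, for
each $c$, a regular sequence is within $O(N^{-c})$ of
\[
P_0(x)+P_1(x)\sqrt{1-x},
\]
where $P_0$ and $P_1$ are polynomials of degree at most $N^\beta$, for
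some $\beta<1$, with polynomially bounded coefficients. Expressions of
this form are closed under products. They are also regular: for
$i\le N^\beta$ and $n\ge N^{(1+\beta)/2}$, the coefficient of $x^{n-i}$
in $\sqrt{1-x}$ expands in $n^{-3/2-j}$, $j\le J$, with error
$O(((i+1)/n)^{J+1})$. Since the original sequences are bounded by a
fixed power of $N$, the approximation errors remain arbitrarily small
powers of $N$ after multiplying.
\end{proof}

Write $T_\circ=T_{\mu^\circ}$.

\begin{proposition}\label{P_signed}
Let $\eps=\gamma/4$ and $L=N^{1/2-\eps}$. The restriction of
$T_\circ^n$ to $B_L$ is strongly regular.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{S_SA}, for the walk $\mu^\circ$.

{\it Step 1: the sequences $\ell_n(a)$, for $|a|\le N^{3/2-\eps}$, are
uniformly strongly regular.} Let $n\ge N^{1-\eps/4}$, and cut a loop of
constant sign and area $a$ into blocks of length $s=N^{1-\eps/2}$. In
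each block, the area changes by at most $N^{3/2-\eps}$. Given the past,
this has absolute weight $\lesssim N^{3/2-\eps}s^{-3/2}=N^{-\eps/4}$.
There are $\gtrsim N^{\eps/4}$ blocks, and $O(N^{3/2})$ choices for
$v_0$. So these loops are negligible. By \eqref{E_mod}, up to a
negligible error,
\begin{equation}\label{E_ell}
\ell_n(a)=n^{-2}\P(S_n=0).
\end{equation}
For complex $t$ in a disc of radius $\asymp1/Y$, we have
$\log\hat\mu^\circ(t)=O(|t|^2)$. Hence its $j$th Taylor coefficient is
$O((CY)^{j-2})$. Laplace's method then expands $n^{1/2}\P(S_n=0)$ in
powers of $n^{-1/2}$, with error $O((Y\log^3N/\sqrt n)^J)$ for any $J$.
The odd powers vanish by parity, which proves the claim.

{\it Step 2: the same is true for $1/\Phi$, and for $\omega_b$ with
$b\le N^{3/2-\eps}$.} Let $\Theta$ be the double sum in Lemma
\ref{L_SA}(ii). We discard the terms with $n>N$ or $b>N^{3/2-\eps}$,
here and in all products, and use the $\ell^1$ norm of the
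coefficients. Applying \eqref{E_logW} to $|\mu^\circ|$, with $q=1$ and
$x=1-1/N$, gives $\|\Theta\|_1\lesssim\log N$.

Write $\Theta=\Theta'+\Theta''$, where $\Theta'$ collects the terms
with $n\le N^{1-\eps/4}$. Up to a negligible error, $e^{-\Theta'}$ is
its Taylor polynomial of degree $\log^2N$. This is polynomially bounded,
and is supported on $n\le N^{1-\eps/4}\log^2N$. On the other hand,
\eqref{E_ell} gives $\|\Theta''\|_1\lesssim N^{-5\eps/8}$. So
$e^{-\Theta''}$ is within any given power of $N$ of a Taylor polynomial
of bounded degree. Now apply Step 1 and Lemma \ref{L_ring}. The
argument for $1/\Phi$ is the same.

{\it Step 3.} Let $e=(-2L^3,2L)$ and $\Delta u(w)=u(w)-u(w+e)$. Suppose
that $\bar z,w\in\HH\cap B_L$. Then $z+je$ and $w+je$ lie in $\cO$ for
all $j\ge1$. By Lemma \ref{L_SA}(iv), for any $r\ge1$,
\[
\sum_nT_\circ^n(\bar z,w)x^n=K(z,w)=\Delta_z^r\Delta_w^rK(z,w).
\]
Substitute parts (iii) and (ii) of that lemma. Every factor $\Gamma$
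then carries $r$ differences in its endpoint. The sums have at most
$N^C$ nonzero terms, with $C$ independent of $r$. The coefficients of
$\omega_b$ and $1/\Phi$ are $O(1)$, being weights of sets of paths, up
to sign.

The differences contribute a factor $O((L^3|\theta|+L|k|)^r)$ to the
Fourier integral. By \eqref{E_trig},
$|\Delta_w^rF^n(\cdot,w)|\lesssim N^{-r\eps/3}$ for
$N^{1-\eps}\le n\le N$. We may therefore cut off each $\Gamma$ at
length $N^{1-\eps}$, at a cost $O(N^{C-r\eps/3})$. After this, the
terms involving a translation by $b>N^{3/2-\eps}$ are negligible, by
\eqref{E_Bern}. What remains is strongly regular, by Step 2 and Lemma
\ref{L_ring}. Since $r$ is arbitrary and all bounds are uniform in $z$
and $w$, the result follows.
\end{proof}

\section{Expansions for the truncated walk}\label{S_trunc}

\begin{proposition}\label{P_trunc}
For every $c$, there are polynomials $Q_N$ of bounded degree such that
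$n^{5/2}\varphi_n^\flat=Q_N(1/n)+O(N^{-c})$, for all multiples $n$ of
$h^*$ in $[N/4,N]$.
\end{proposition}

We derive a Riccati equation for the resolvent near the origin, and
solve it by iteration. Gaining a factor $1/n$ by differentiating a
generating function is familiar from the theory of subexponential
sequences; compare \cite{CNW73}.

\begin{proof}
Write $T=T_\flat$, $G=\sum_nT^nx^n$ and $G_\circ=\sum_nT_\circ^nx^n$.
We use Lemma \ref{L_comp} with $\alpha=\mu^\circ$ and $m=N^{1-\gamma}$.
Since $d$ moments agree, $\varepsilon\lesssim N^{1-d\gamma/3}$. Put
$s=4m-2$ and
\[
\Omega=\frac1m\sum_{i+j=m-1}T^iT_\circ^{m+j},\qquad
\Omega'=\frac1m\sum_{i+j=m-1}T_\circ^{m+j}T^i,
\]
\[
E_1=T^mT_\circ^m-T_\circ^{2m},\qquad
E_2=T_\circ^mT^m-T_\circ^{2m},\qquad
E_3=T^s-\cM_s(\Omega\Omega').
\]
These operators have norm $O(1)$, and $E_1,E_2,E_3\simeq0$ by Lemma
\ref{L_comp}. By telescoping, $T\Omega-\Omega T_\circ=E_1/m$ and
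$\Omega'T-T_\circ\Omega'=E_2/m$. Hence
\begin{equation}\label{E_inter}
G\Omega=\Big(\Omega+\frac xmGE_1\Big)G_\circ,\qquad
\Omega'G=G_\circ\Big(\Omega'+\frac xmE_2G\Big).
\end{equation}
Also, $T^i\cM_s(M)T^j=\cM_{i+s+j}(T^iMT^j)$ for any $M$. Summing
$T^iT^sT^j$ over $i+j=n$ gives
\begin{equation}\label{E_exact}
(n+1)T^{n+s}=[x^n]GE_3G+\cM_{n+s}\big([x^n]G\Omega\Omega'G\big).
\end{equation}

Let $\chi'$ be the indicator of $B_{2L}$, with $L$ as in Lemma
\ref{L_comp}. Put $g=\chi G\chi$ and $H=\chi'G_\circ^2\chi'$. By
Proposition \ref{P_signed}, $H$ is regular. By \eqref{E_Bern}, the
differences $\chi\Omega-\chi\Omega\chi'$ and
$\Omega'\chi-\chi'\Omega'\chi$ are negligible. Insert \eqref{E_inter}
in \eqref{E_exact}, multiply by $\chi$ on both sides, and replace each
$E_i$ by $\chi E_i\chi$. We obtain
\begin{equation}\label{E_Ric}
(n+1)g_{n+s}=\cQ(g)_n+O(N^{C-d\gamma/3}),
\end{equation}
where $C$ is an absolute constant and, for series $u=\chi u\chi$,
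\[
\cQ(u)_n=[x^n]uE_3u+\cM_{n+s}\Big([x^n]
\Big(\chi\Omega+\frac xmuE_1\chi\Big)H
\Big(\Omega'\chi+\frac xm\chi E_2u\Big)\Big).
\]
By Lemma \ref{L_ring}, $\cQ$ preserves regularity.

Since $|B_{2L}|\lesssim L^4$, \eqref{E_sup} shows that the restrictions
of $T^n$ and $T_\circ^n$ to $B_{2L}$ have norm
$\lesssim\min\{1,L^4/n^2\}$. Therefore $1\le\|g\|_1\lessapprox m$ and
$\|H\|_1\lessapprox m^2$. It follows that, on the ball
$\|u\|_1\le2\|g\|_1$, the map $\cQ$ has Lipschitz constant
$\lessapprox m$.

Start from $u^{(0)}=0$, and define
\[
u^{(i+1)}_n=\begin{cases}
g_n,&n\le N^{1-\gamma/2},\\
\cQ(u^{(i)})_{n-s}/(n-s+1),&N^{1-\gamma/2}<n\le N.
\end{cases}
\]
Expanding in $s/n$ shows, by induction, that each $u^{(i)}$ is strongly
regular. By \eqref{E_Ric}, for large $d$ and $N$, the iterates stay in
the ball and satisfy
\[
\|u^{(i+1)}-g\|_1\le N^{-\gamma/3}\|u^{(i)}-g\|_1+O(N^{C+1-d\gamma/3}).
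\]
Taking $d$ and $i$ large, we find a strongly regular sequence within
$O(N^{-c-3})$ of $g$. Its $(0,0)$ entry gives the result.
\end{proof}

\section{One big jump}\label{S_jump}

In this section, $\kappa$ denotes a positive constant that depends only
on $\mu$ and $\delta_0$, and which may decrease from one statement to
the next. Recall $\Psi$ from \eqref{E_Psi}.

\begin{proposition}\label{P_jump}
There is $c_\mu>0$ such that, uniformly over multiples $n$ of $h^*$ in
$[N/4,N]$, over $y\in y_0+h\Z$, and over $f'\in\{f,f^\flat\}$,
\[
\sum_{i+j=n-1}\sum_{a,v}f_i(a,v)f'_j(a,-v-y)
=c_\mu n^{-3/2}\big[\Psi(y/\sigma\sqrt n)+O(N^{-\kappa})\big].
\]
\end{proposition}

We first prove this for the reference walk, and then compare.

\begin{lemma}\label{L_ref}
Uniformly in $y\in\Z$,
\[
\tilde\Lambda_n(y)=\frac{\tilde\Phi(1)}{\sigma\sqrt{2\pi}}\,n^{-3/2}
\big[\Psi(y/\sigma\sqrt n)+O(n^{-\kappa})\big].
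\]
\end{lemma}

\begin{proof}
Put $t=y/\sigma\sqrt n$. By \eqref{E_apriori},
$\tilde\varphi_n\lesssim n^{-5/2}$. So, by Lemma \ref{L_marked}, it
suffices to show that
\[
\sigma\sqrt{2\pi}\,n^{3/2}(\vartheta_n(y)-I_n(y))=\Psi(t)+O(n^{-\kappa}).
\]
By \eqref{E_mod} and the local limit theorem, $\vartheta_n(y)$
contributes $e^{-t^2/2}+O(n^{-1/2})$. Since $0\le I_n\le\vartheta_n$,
and $I_n(y)=0$ for $y\le0$, we may assume that
$0<y\le\sqrt n\log^2n$.

We use McKean's \cite{McK63} formula, in the following form. Start the
diffusion with density $g_n$ at $(0,u)$, and condition it to be at
$(0,-v)$ at time $n$, where $u,v>0$. Then its area is positive on
$(0,n)$ with probability $\operatorname{erf}\sqrt{6uv/\sigma^2n}$. In
other words, the killed density is
$\sigma^{-2}n^{-2}k(u/\sigma\sqrt n,v/\sigma\sqrt n)$, where
\[
k(u,v)=\frac{\sqrt3}{\pi}e^{-2(u^2-uv+v^2)}\operatorname{erf}\sqrt{6uv}.
\]

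Take $N=n$ and $s=n^{9/10}$. In $I_n(y)$, put $v=y-u$. The terms with
$\min\{u,v\}\le\sqrt s\log^3n$ contribute $O(n^{-1.54})$, by
\eqref{E_sup}. In the other terms, the velocity keeps its sign during
the first and last $s$ steps, up to a negligible error. By
\eqref{E_LLT}, such a term is
\[
\E_{(u,u)}\big[g_s(Z_{n-s},(0,-v));\ A_s,\ldots,A_{n-s}>0\big]+O(s^{-5/2}).
\]
The killed density is given by the same expression for the diffusion.

By \cite{KMT76}, we can couple the walk and the diffusion so that, up
to a negligible probability, their velocities differ by $O(\log^2n)$
and their areas by $O(n\log^2n)$. This changes $g_s$ by
$O(s^{-7/2}n\log^2n)$. The two positivity events can differ only if the
minimal area of the diffusion on $[s,n-s]$ is within $O(n\log^2n)$ of
$0$. This has probability $O(s^{-3/2}n\log^2n)$, because, given the
velocities from time $s$ on, the area at time $s$ is Gaussian with
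variance $\sigma^2s^3/12$. So each term equals the killed density up to
$O(n^{-2.1})$. Summing over $u$,
\[
\sigma n^{3/2}I_n(y)=\int_0^tk(u,t-u)\,du+O(n^{-\kappa}).
\]
Substitute $\zeta=\sqrt6(u-t/2)$, and write the error function as an
integral in $\eta$. The last integral becomes
\[
\frac{e^{-t^2/2}}{\sqrt2\,\pi^{3/2}}
\iint_{\zeta^2+\eta^2<3t^2/2}e^{-\zeta^2-\eta^2}\,d\zeta\,d\eta
=\frac{e^{-t^2/2}-e^{-2t^2}}{\sqrt{2\pi}},
\]
as required.
\end{proof}

\begin{lemma}\label{L_entrance}
There is $\rho>0$ such that, for all $n\ge1$ and $e\in[-h,h]^2\cap\Z^2$,
\[
\|\tilde f_n(\cdot+e)-\tilde f_n\|_1
+\|f_n-\rho h^2{\bf1}_{\cC_n}\tilde f_n\|_1\lesssim n^{-1/4-\kappa}.
\]
\end{lemma}

\begin{proof}
In this proof, we take $\gamma=\gamma_0$ and $\eps=\gamma_0/320$. Let
$N/4\le n\le N$, and put
\[
\cG=\{(a,v)\in B_{\sqrt N\log^3N}:a\ge N^{3/2-\eps/2}\}.
\]
Then $|\cG|\lessapprox N^2$. By \eqref{E_Bern}, \eqref{E_apriori} and
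\eqref{E_fflat}, each of $f_n$, $f_n^\flat$ and $\tilde f_n$ has mass
$\lessapprox N^{-1/4-\eps/2}$ off $\cG$.

{\it Step 1: continuity.} Let $0\le i\le3N^{1-4\eps}$, and let
$e=(b,u)$ with $|b|\le N^{3/2-4\eps}$ and $|u|\le h$. We claim that
\begin{equation}\label{E_Holder}
\sum_{w\in\cG}|\tilde f_{n-i}(w+e)-\tilde f_n(w)|\lessapprox N^{-1/4-\eps/2}.
\end{equation}
Put $s=N^{1-\eps}$. During its last $s$ steps, the area of a path that
ends at $w+e$ changes by $\lessapprox N^{3/2-\eps}$, up to a negligible
error. So we may ignore the killing there, and write
$\tilde f_{n-i}(w+e)$ as $\sum_z\tilde f_{n-s}(z)F_\nu^{s-i}(z,w+e)$.
Only velocities $\lessapprox\sqrt N$ matter in this sum. For these,
\eqref{E_LLT} gives
\[
|F_\nu^{s-i}(z,w+e)-F_\nu^s(z,w)|
\lessapprox s^{-7/2}(|b|+i\sqrt N)+s^{-5/2}\lesssim N^{-2-\eps/2}.
\]
This proves \eqref{E_Holder}, and with it the first bound in the lemma.

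{\it Step 2: changing the walk.} Put $m=N^{1-80\eps}$ and
$u=f_m^\flat\tilde T^{n-m}$. We claim that
\begin{equation}\label{E_change}
\|f_n^\flat-h^2{\bf1}_{\cC_n}u\|_2\lesssim N^{-5/4-\eps}.
\end{equation}
Apply Lemma \ref{L_comp} to $\alpha=\nu$, at the time scale $Y^2$. Since
$|\hat\mu^\flat(t)-\hat\nu(t)|\lesssim|t|^{2+\delta_0}+Y^{-2-\delta_0}$,
we have $\varepsilon\lessapprox Y^{-\delta_0}$. Cut $[m,n]$ into blocks
with lengths in $[Y^2,2Y^2]$, and replace $\tilde T$ by $T_\flat$ one
block at a time, from the left. For the last block, use part (ii) of
the lemma. For the others, use part (i), on the block together with the
next $Y^2$ steps.

Consider a block that starts at time $i\ge m$, and let $r$ be the time
remaining after the compared steps. By \eqref{E_sup},
$\|\chi\tilde T^r\|\lessapprox\min\{1,Y^2/r\}$. So the replacement
costs
\[
\lesssim\varepsilon\|f_i^\flat\|_2+\|f_i^\flat\chi\|_2\|\chi\tilde T^r\|
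\lessapprox Y^{-\delta_0}m^{-5/4}+Y^2m^{-9/4}\min\{1,Y^2/r\}.
\]
The total is $\lessapprox N^{-\delta_0/3}m^{-5/4}+Y^2m^{-9/4}$, which
gives \eqref{E_change}.

{\it Step 3: forgetting the start.} Put $t=N^{1-20\eps}$ and
$t'=N^{1-4\eps}$, and consider the paths counted by $u$. The reference
walk started at $v$ avoids $0$ for $t$ steps with probability
$O((1+|v|)/\sqrt t)$. Hence the paths with no zero of the velocity in
$[m,m+t]$ have mass
$\lessapprox m^{-1/4}\sqrt{m/t}=N^{-1/4-10\eps}$. Up to a negligible
error, the first such zero of any other path is at a point $(a,0)$ with
$a\le t^{3/2}\log^3N$.

From then on, let $b\in[0,a]$ be the least area at a zero of the
velocity. Suppose that $(b,0)$ is first visited $j$ steps later, at
time $i$. By reversal, these $j$ steps have weight at most
$\tilde f_j(a-b,0)$. By Lemma \ref{L_SA}(iv), the continuations to
$w\in\cG$ have weight exactly $\tilde f_{n-i}(w-(b,0))$. By
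\eqref{E_apriori}, the paths with $j>t'$ put mass
\[
\lessapprox m^{-1/4}\,t^{3/2}\,(t')^{-5/4}N^{-1/4}=N^{-1/4-5\eps}
\]
on $\cG$. The remaining paths contribute
$\sum_{i,b}\beta(i,b)\tilde f_{n-i}(w-(b,0))$, where $i\le3t'$ and the
weights $\beta(i,b)\ge0$ do not depend on $n$ or $w$.

Let $\rho_N=\sum\beta(i,b)$. Combining \eqref{E_Holder},
\eqref{E_change} and \eqref{E_fflat}, we find that
\[
\|f_n-\rho_Nh^2{\bf1}_{\cC_n}\tilde f_n\|_1
\lessapprox(1+\rho_N)N^{-1/4-\eps/2}.
\]
By Step 1, ${\bf1}_{\cC_n}\tilde f_n$ has mass $\asymp N^{-1/4}$, as
does $f_n$. Hence $\rho_N\asymp1$. Comparing $N$ with $2N$ at a common
value of $n$ gives $|\rho_{2N}-\rho_N|\lessapprox N^{-\eps/2}$. So
$\rho_N$ converges along powers of $2$, at this rate, to some $\rho>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_jump}]
Let $\kappa\le\delta_0/3$ be as in Lemma \ref{L_entrance}. By
\eqref{E_fflat}, that lemma also applies to $f_j^\flat$ for $j\le N$,
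for any $\gamma\le\gamma_0$. By \eqref{E_apriori}, the terms with
$\min\{i,j\}\le N^{1-\kappa/4}$ contribute $O(N^{-3/2-3\kappa/16})$,
both to our sum and to $\tilde\Lambda_{n-1}(y)$.

In the other terms, replace $f_i$ and $f_j'$ using Lemma
\ref{L_entrance}. By our assumptions on $n$ and $y$, we have
$(a,v)\in\cC_i$ if and only if $(a,-v-y)\in\cC_j$. So we obtain
$\rho^2h^4$ times a sum for the reference walk, restricted to $\cC_i$.
By the first bound in the lemma, the $h^2$ translates of $\cC_i$
contribute equally, up to a similar error. Estimating one factor in
$\ell^1$ and the other in $\ell^\infty$, the total error is
$O(N\cdot N^{(1-\kappa/4)(-5/2-\kappa)})=O(N^{-3/2-\kappa/4})$.

Our sum is therefore $\rho^2h^2\tilde\Lambda_{n-1}(y)$, up to an error
of the required size, and Lemma \ref{L_ref} applies.
\end{proof}

\section{Proof of Theorem \ref{T_jump}}\label{S_proof}

Take $f'=f$ in Proposition \ref{P_jump}, and average over $y$ with
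respect to $\mu$. The left side becomes $n\varphi_n$. Hence
$n^{5/2}\varphi_n\to c_\mu$.

We may assume that $\delta\ge\delta_0$. With $\kappa$ as in Proposition
\ref{P_jump}, choose $\gamma\le\gamma_0$ so that
$\gamma(2+\delta)\le\kappa/2$. Put $D=\mu-\mu^\flat$. Telescoping
$T_\mu^n-T_\flat^n$ and reversing the last part of the path gives
\[
\varphi_n-\varphi_n^\flat
=\sum_yD(y)\sum_{i+j=n-1}\sum_{a,v}f_i(a,v)f_j^\flat(a,-v-y).
\]
Recall \eqref{E_TV}, and that $D$ has total mass $0$. By Proposition
\ref{P_jump}, for multiples $n$ of $h^*$ in $[N/4,N]$,
\[
n^{5/2}(\varphi_n-\varphi_n^\flat)
=c_\mu n\sum_yD(y)\big[\Psi(y/\sigma\sqrt n)-1\big]+O(N^{-r}),
\]
where $r=\delta/2+\kappa/2$.

In this sum, the part coming from $\mu$ is $c_\mu n(\E e^{-R/n}-1)$.
The part coming from $\mu^\flat$ is a polynomial in $1/n$ of degree
less than $J$, up to $O(N(Y^2/N)^J)$, by Taylor's formula. Together
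with Proposition \ref{P_trunc}, this gives polynomials $Q_N$ of bounded
degree such that
\[
n^{5/2}\varphi_n-c_\mu n(\E e^{-R/n}-1)=Q_N(1/n)+O(N^{-r})
\]
in the same range of $n$.

Finally, we remove the dependence on $N$, in the manner of Campanato.
Decreasing $r$ by less than $\kappa/4$, we may assume that it is not an
integer. The polynomial $Q_{2N}-Q_N$ is $O(N^{-r})$ at $1/n$, for all
multiples $n$ of $h^*$ in $[N/2,N]$. By interpolation, its $j$th
coefficient is $O(N^{j-r})$. Sum over powers of $2$. For $j<r$, the
$j$th coefficient of $Q_N$ converges, with error $O(N^{j-r})$. For
$j>r$, it is itself $O(N^{j-r})$. So $Q_N(1/n)$ can be replaced by a
fixed polynomial, at a cost $O(n^{-r})$. This proves \eqref{E_jump},
with $\kappa/4$ in place of $\kappa$. \qed

\section{A related application}\label{S_app}

When the walk is itself right-continuous, Lemma \ref{L_SA}(i) makes the
constants explicit. Put
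\[
\xi_n=\P(S_n=0,\ A_n\equiv0\bmod n),\qquad
\lambda=\sum_{n\ge1}\frac{\xi_n}{n},\qquad
\lambda'=\sum_{n\ge1}\xi_n.
\]

\begin{corollary}
In Theorem \ref{T_main}, if $X\le1$ then
$C_0=\sigma e^\lambda\sqrt{\pi/6}$. For the simple random walk, along
multiples of $4$,
\[
n^{1/2}p_n=\sqrt{\frac\pi6}\,e^\lambda
\Big(1+\frac{50\lambda'+19}{20n}+O(n^{-2})\Big).
\]
\end{corollary}

\begin{proof}
Unless $h^*$ divides $n$, we have $\xi_n=0$. If it does, then
\eqref{E_trig} and the local limit theorem give
\[
\xi_n=\frac hn\P(S_n=0)+O(e^{-cn})\sim\frac{h^2}{\sigma\sqrt{2\pi}}\,n^{-3/2}.
\]
By Lemma \ref{L_SA}(i), $n\varphi_n=\sum_{j\ge1}\xi_j\varphi_{n-j}$,
$\Phi(1)=e^\lambda$ and $\Phi'(1)=\lambda'e^\lambda$. Since
$\varphi_n=O(n^{-5/2})$, we get $n\varphi_n\sim e^\lambda\xi_n$. With
Lemma \ref{L_den}, this identifies $C_0$.

For the simple random walk, Stirling's formula and the Fourier integral
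in the proof of Lemma \ref{L_den} give
\[
\xi_n=\frac{4n^{-3/2}}{\sqrt{2\pi}}\Big(1-\frac{1+o(1)}{4n}\Big),\qquad
\P(Z_n=0)=\frac{4\sqrt3}{\pi n^2}\Big(1-\frac{6+o(1)}{5n}\Big).
\]
Splitting the recurrence at $j=n/2$, we find that
\[
n\varphi_n=\xi_n\Big(\Phi(1)+\frac{3\Phi'(1)}{2n}\Big)
+\lambda'\varphi_n+o(n^{-5/2})
=e^\lambda\xi_n\Big(1+\frac{5\lambda'+o(1)}{2n}\Big).
\]
This identifies $C_1$, and Theorem \ref{T_main} supplies the error term.
\end{proof}

With $n=4k$, the leading term is the main theorem of \cite{DK24}, where
$\lambda$ is evaluated by von Sterneck's formulas.

\end{document}
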